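\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sn}{\mathsf{n}}
\allowdisplaybreaks

\title{Blobbed topological recursion of the quartic Kontsevich model\\
from a heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, for every genus and every number of marked points, the conjecture
of Branahl, Hock and Wulkenhaar that the quartic Kontsevich model obeys
blobbed topological recursion. The partition function solves a heat equation
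in the coupling constant. We add two eigenvalues of multiplicities $+1$ and
$-1$ and observe that the initial value is an even function of their midpoint.
This gives Ward identities which exchange the two coverings of the spectral
curve. They determine all differentials $\omega_{g,n}$ by one residue formula,
and they reduce the linear and quadratic loop equations at a ramification
point $\beta$ to the absence of a pole at $-\beta$.
\end{abstract}

\noindent\textbf{Keywords:} Matrix models, Blobbed topological recursion,
Loop equations, Heat equation\\
\textbf{MSC Classification:} 05A15, 14H70, 30F30, 32A20

\section{Introduction}

This paper gives a short proof that the quartic Kontsevich model obeys blobbed
topological recursion in all genera. The \emph{quartic Kontsevich model} is the
Hermitian $N\times N$ matrix model with weight
$\exp(-N\Tr(E\Phi^2+\frac{\lambda}{4}\Phi^4))$, where $E$ is a positive matrix.
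It shares its covariance with Kontsevich's cubic model \cite{Kon}.

The cubic model is governed by \emph{topological recursion} \cite{EO}, which
builds symmetric differentials $\omega_{g,n}$ from two functions $x,y$ on a
Riemann surface. In the quartic model these differentials have poles not only
at the ramification points $\beta_i$ of $x$. The appropriate framework is the
\emph{blobbed topological recursion} of Borot and Shadrin \cite{BS}. It asks
only for the linear and quadratic loop equations \cite{BEO} at the $\beta_i$.
Write $\omega_{g,n}=\mathcal{P}_z\omega_{g,n}+\mathcal{H}_z\omega_{g,n}$, where
$\mathcal{P}_z$ takes the principal parts at $z=\beta_i$. The loop equations
force
\begin{align}
\mathcal{P}_z\omega_{g,|I|+1}(z,I)
=\sum_{i}\Res_{q\to\beta_i}&
\frac{\frac12\big(\frac{dz}{z-q}-\frac{dz}{z-\sigma_i(q)}\big)}
{\omega_{0,1}(q)-\omega_{0,1}(\sigma_i(q))}
\Big(\omega_{g-1,|I|+2}(q,\sigma_i(q),I)
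\nonumber\\
&+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\uplus I_2=I}}
\omega_{g_1,|I_1|+1}(q,I_1)\,\omega_{g_2,|I_2|+1}(\sigma_i(q),I_2)\Big)\;.
\label{BTR}
\end{align}
Here $I$ is the set of the other variables, $\sigma_i$ is the local Galois
involution of $x$ at $\beta_i$, and the prime omits terms containing
$\omega_{0,1}$.

Branahl, Hock and Wulkenhaar \cite{BHW} established \eqref{BTR} for
$\omega_{0,3}$, $\omega_{0,4}$ and $\omega_{1,1}$, and computed these forms
together with $\omega_{0,2}$. They conjectured that all $\omega_{g,n}$ are
symmetric and satisfy the loop equations \cite[Conj.~5.1]{BHW}. We prove this
in Theorem~\ref{thm:main}. We also obtain their conjectures on the location of
the poles and on the planar sector \cite[Conj.~4.6 and 4.9]{BHW}, and a
recursion for the whole of $\omega_{g,n}$, including its part
$\mathcal{H}_z\omega_{g,n}$.

\medskip

We review the earlier work. The spectral curve was found in \cite{GHW,SW} by
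solving a non-linear equation for the planar 2-point function. The results of
\cite{BHW} come from three coupled families of Dyson--Schwinger equations,
solved case by case. Hock and Wulkenhaar settled $g=0$ through an involution
identity and a long combinatorial analysis \cite{HW1}, see also \cite{HSW} for
the symmetry. They reached $g=1$ with a system of seven functions \cite{HW2}.
Recently Hock, Lindner and Wulkenhaar \cite{HLW} constructed a candidate
solution in all genera from equivariant topological recursion and $x$-$y$
duality. They prove a reflection formula for the candidate and give a Fock
space realisation of the model, but the identification of the two remains a
conjecture for $g\geq2$. To our knowledge the loop equations were open in that
range.

Several of our tools come from elsewhere. Grosse and Sako \cite{GS} showed that
the partition function times a Vandermonde determinant solves a Schr\"odinger
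equation without interaction; our heat equation is a relative of it.
Multiplicities $-1$ are familiar from deformed Calogero--Moser operators
\cite{SV}. The generating function \eqref{E}, its description as a two-point
kernel with a Gau\ss{}ian transformation law, and the principle that loop
equations for $x$ express regularity for $y$ are due to Alexandrov, Bychkov,
Dunin-Barkowski, Kazarian and Shadrin \cite{A1,A2}. The recursion
\eqref{recursion} has the shape of their generalised topological recursion
\cite{A3}. The r\^ole of $z\mapsto-z$ was recognised in \cite{BHW,HW1}, the
coordinate $x+y$ appears in \cite{HLW}, and the underlying Pfaffian structure
is the subject of \cite{BW}. Our contribution is to derive the reflection
symmetry for the matrix integral itself, in all genera at once, and in a form
that fixes every pole. The proof of Theorem~\ref{thm:main} quotes no result of
these papers.

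Section~\ref{sec:setup} defines the $\omega_{g,n}$ by ribbon graphs, which makes
their symmetry evident. Section~\ref{sec:ward} derives the Ward identities,
Section~\ref{sec:rec} solves them, and Section~\ref{sec:main} deduces the loop
equations. Appendix~\ref{app} checks that our forms are those produced by the
residue formulae of \cite{BHW}.

\section{The Setup}\label{sec:setup}

\subsection{Matrix Integrals}

Let $E_1,\dots,E_N>0$ be the eigenvalues of $E$ and put $\hbar=\lambda/N$.
After rescaling $\Phi$, the partition function is the formal power series in
$\hbar$
\begin{equation}
Z=C_N\int d\Phi\;e^{-\Tr(E\Phi^2)-\frac{\hbar}{4}\Tr(\Phi^4)}\;,\qquad
Z|_{\hbar=0}=\prod_{i,j=1}^N(E_i+E_j)^{-1/2}\;.
\label{Z}
\end{equation}
The second equation fixes the constant $C_N$, and $Z=1$ for $N=0$. By Wick's
theorem, the higher orders of $\log Z$ are sums over connected 4-valent ribbon
graphs with labelled faces. A vertex has weight $-\hbar$, and an edge between
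faces labelled $i,j$ has weight $1/(E_i+E_j)$. A graph of genus $g$ with $l$
faces has $l+2g-2$ vertices. In terms of the measure
$\nu=\hbar\sum_i\delta_{E_i}$ we therefore have
\begin{equation}
\log Z=\sum_{g\geq0}\hbar^{2g-2}F_g(\nu)\;,\qquad
F_g(\nu)=\sum_{l\geq1}\int F_{g,l}(t_1,\dots,t_l)\,d\nu(t_1)\cdots d\nu(t_l)\;.
\label{F}
\end{equation}
Here $F_{0,1}=0$ and $F_{0,2}=-\frac12\log(t_1+t_2)$. Every other $F_{g,l}$ is
symmetric, independent of $N$, and a polynomial in the $1/(t_i+t_j)$,
$i\leq j$.

We fix a closed disc $\cU_+$ in the open right half-plane, with real centre,
whose interior contains all $E_i$. Let $\cU_-=-\cU_+$, and let $\cU_0$ be a
closed disc about $0$ disjoint from both. For $*\in\{+,-,0\}$ we write
$\oint_*$ for $\frac{1}{2\pi\mathrm{i}}\oint_{\partial\cU_*}$. By a
\emph{measure} we mean a finite complex combination of Dirac measures in the
interior of $\cU_+$. A \emph{counting measure} is a sum $\sum_i\delta_{E_i}$
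over distinct real points. Equation \eqref{F} defines $F_g$, as a formal series
in $\nu$, for every measure. Identities extend to this generality by the
following lemma.

\begin{lemma}\label{lem:dense}
Let $\phi(\sn)=\sum_{l=0}^M\int\phi_l\,d\sn^{\otimes l}$ be a polynomial
functional with symmetric holomorphic kernels $\phi_l$. If $\phi$ vanishes on
all counting measures, then all $\phi_l$ vanish.
\end{lemma}
\begin{proof}
We have $M!\,\phi_M(E_1,\dots,E_M)=\sum_{S\subset\{1,\dots,M\}}(-1)^{M-|S|}
\phi(\sum_{i\in S}\delta_{E_i})=0$. Now use induction on $M$.
\end{proof}

\subsection{Complexification}

The \emph{loop insertion operator}
$D_X\phi(\nu):=-\partial_X\partial_\epsilon\phi(\nu+\epsilon\delta_X)|_{\epsilon=0}$
is a derivation, and these operators commute with each other.

\begin{definition}
For $g\geq0$ and $n\geq1$ let
\[
W_{g,n}(X_1,\dots,X_n):=D_{X_1}\cdots D_{X_n}F_g
+\delta_{g,0}\delta_{n,1}\Big(X_1+\int\frac{d\nu(t)}{t-X_1}\Big)
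+\frac{\delta_{g,0}\delta_{n,2}}{(X_1-X_2)^2}\;,
\]
and let $\check W_{g,n}$ be the same expression without the last term.
\end{definition}

\noindent
The $W_{g,n}$ are symmetric, and $D_{X_{n+1}}W_{g,n}=W_{g,n+1}$. Since
$-N\partial_{E_q}=\lambda D_{E_q}$, the value of $\lambda^{2g-2+n}W_{g,n}$ at
$X_i=E_{q_i}$ is, for $2g+n\geq2$, the correlation function
$\Omega^{(g)}_{q_1,\dots,q_n}$ of \cite[Def.~2.3]{BHW}.

Suppose that $E$ has distinct eigenvalues $e_1,\dots,e_d$ with multiplicities
$r_k$. Then $\nu=\sum_k\nu_k\delta_{e_k}$ with $\nu_k=\lambda r_k/N$, and the
$W_{g,n}$ become power series in $\lambda$. We allow the ratios $r_k/N$ to be
arbitrary positive numbers. Put
\begin{equation}
x(z)=z-\sum_{k=1}^d\frac{\rho_k}{z+\varepsilon_k}\;,\qquad y(z)=-x(-z)\;,\qquad
x(\varepsilon_k)=e_k\;,\quad\rho_k\,x'(\varepsilon_k)=\nu_k\;.
\label{curve}
\end{equation}
The last two equations have a unique holomorphic solution
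$\varepsilon_k=e_k+\cO(\lambda)$, $\rho_k=\nu_k+\cO(\lambda^2)$. The function
$x$ is called $R$ in \cite{BHW}.

\begin{definition}\label{def:omega}
We let $\omega_{g,n}(z_1,\dots,z_n):=W_{g,n}(x(z_1),\dots,x(z_n))\,
dx(z_1)\cdots dx(z_n)$, expanded in $\lambda$ at fixed $z_i$. The forms
$\check\omega_{g,n}$ are defined in the same way from $\check W_{g,n}$.
\end{definition}

Insertion operators are always applied before the substitution $X=x(z)$. This
substitution is the identity up to $\cO(\lambda)$, so it does not change the
integrals $\oint_*$ of formal series. The Taylor coefficients of $x(z)-z$ are
rational, vanish at $\infty$ and have poles only at the points $-e_k$. Together
with the form of the $F_{g,l}$ this gives:
\begin{itemize}
\item[(R)] For $2g+n\geq3$, every $\lambda$-coefficient of $\omega_{g,n}$ is a
rational form with poles only on $z_i=-e_k$, $z_i=0$ and $z_i+z_j=0$. In
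particular it is regular at $z_i=\infty$. The same holds for
$\omega_{0,2}-\frac{dz_1dz_2}{(z_1-z_2)^2}$.
\end{itemize}
For the last assertion use $\frac{dx(z_1)dx(z_2)}{(x(z_1)-x(z_2))^2}
-\frac{dz_1dz_2}{(z_1-z_2)^2}=d_{z_1}d_{z_2}\log\big(1+\sum_k
\frac{\rho_k}{(z_1+\varepsilon_k)(z_2+\varepsilon_k)}\big)$.

The zeros $\beta_1,\dots,\beta_{2d}$ of $dx$ are
$-e_k\pm\mathrm{i}\sqrt{\nu_k}+\cO(\lambda)$. We choose $\lambda_0>0$ such that
for $0<|\lambda|<\lambda_0$ the $\beta_i$ are simple, the $\beta_i$ and
$-\varepsilon_k$ lie in the interior of $\cU_-$, and $|x'-1|<1$ on
$\cU_+\cup\cU_0$. Then
\begin{equation}
y\text{ is holomorphic and injective on }\cU_-\text{ with }dy\neq0\;,\qquad
d(x+y)\neq0\text{ on }\cU_0\;.
\label{small}
\end{equation}

\section{Heat Equation and Ward Identities}\label{sec:ward}

\subsection{Eigenvalues of Multiplicity $\pm1$}

For a measure $\sn$ let $Z(\sn):=\exp\sum_g\hbar^{2g-2}F_g(\hbar\sn)$. Every
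$\hbar$-coefficient of $\log Z(\sn)$ is a polynomial functional of $\sn$. We
abbreviate $\partial_i=\partial_{E_i}$ and $E_{ij}=E_i-E_j$.

\begin{lemma}\label{lem:heat}
Let $\sn=\sum_i\kappa_i\delta_{E_i}$ with distinct $E_i$ and $\kappa_i=\pm1$,
and let $\Delta=\prod_{i<j}E_{ij}^{\kappa_i\kappa_j}$. Then
$\Psi:=\Delta\,Z(\sn)$ satisfies
\[
\Psi=\exp\Big(-\frac{\hbar}{4}\sum_i\kappa_i\partial_i^2\Big)\Psi_0\;,\qquad
\Psi_0:=\Psi|_{\hbar=0}\;.
\]
\end{lemma}
\begin{proof}
Let $Z_s=\partial_s\partial_\epsilon Z(\sn+\epsilon\delta_s)|_{\epsilon=0}$, and
let $Z_{s,t}$ be the iterated derivative. For $\kappa_i=\pm1$ the chain rule
gives $\partial_iZ=\kappa_iZ_{E_i}$ and
$\partial_i^2Z=Z_{E_i,E_i}+\kappa_i\,\partial_sZ_s|_{s=E_i}$. Hence
\begin{equation}
\int Z_{s,s}\,d\sn(s)+\iint\frac{Z_s-Z_t}{s-t}\,d\sn(s)\,d\sn(t)
=\sum_i\kappa_i\partial_i^2Z+2\sum_{i\neq j}\frac{\kappa_j}{E_{ij}}\,\partial_iZ\;.
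\label{radial}
\end{equation}
If all $\kappa_i=1$, the rhs is the usual radial part of the matrix Laplacian
$\sum_{a,b}\partial^2/\partial E_{(ab)}\partial E_{(ba)}$, where $E_{(ab)}$ are
the entries of $E$. Acting on \eqref{Z}, this Laplacian inserts $\Tr(\Phi^4)$.
So the lhs of \eqref{radial} equals $-4\partial_\hbar Z$ for counting measures.
After division by $Z$, Lemma~\ref{lem:dense} extends this equality to all
measures. Finally, the rhs of \eqref{radial} is
$\Delta^{-1}\sum_i\kappa_i\partial_i^2(\Delta Z)$, because
\[
\frac1\Delta\sum_i\kappa_i\partial_i^2\Delta
=\sum_{i,j,k\text{ distinct}}\frac{\kappa_i\kappa_j\kappa_k}{E_{ij}E_{ik}}
+\sum_{i\neq j}\frac{\kappa_i-\kappa_j}{E_{ij}^2}=0\;.
\]
The first sum vanishes by cyclic symmetrisation and the second by antisymmetry.
Thus $-4\partial_\hbar\Psi=\sum_i\kappa_i\partial_i^2\Psi$.
\end{proof}

\subsection{Ward Identities}

We collect all correlation functions in the series
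\begin{equation}
\cE(X,v):=\exp\Big(\sum_{h\geq0,\;m\geq1}\frac{\hbar^{2h-2+m}}{m!}
\int_{X-\hbar v/2}^{X+\hbar v/2}\!\!\!\cdots\int_{X-\hbar v/2}^{X+\hbar v/2}
\check W_{h,m}\,dX_1\cdots dX_m\Big)\;.
\label{E}
\end{equation}
The integrals are expanded in $\hbar v$ at fixed $\nu$, so that $\cE$ is a power
series in $\hbar^2$ with constant term $e^{vW_{0,1}(X)}$. To a polynomial
$P(X,Y)$ we attach the 1-form
\[
\mu[P]:=P(X,\partial_v)\,\cE(X,v)\big|_{v=0}\,dX\;.
\]
We let $\tilde P$ be any polynomial with
$\partial_Y\tilde P(X,Y)=(\partial_YP)(-Y,-X)$.

\begin{proposition}\label{prop:ward}
For all polynomials $P(X,Y)$ and $f(Y)$ and every measure $\nu$,
\begin{align}
\oint_-\mu[P]&=-\oint_+\mu[\tilde P]\;,\label{Wa}\\
\oint_0\mu[f(X+Y)]&=0\;,\label{Wb}\\
\oint_-\mu[f(Y)]&=\int f'(-t)\,d\nu(t)\;.\label{Wc}
\end{align}
\end{proposition}
\begin{proof}
Put $J_*(s,v)=\oint_*e^{sX}\,v^{-1}(\cE(X,v)-1)\,dX$. Then
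$\oint_*\mu[P]=(\partial_YP)(\partial_s,\partial_v)J_*|_{s=v=0}$, so that
\eqref{Wa} and \eqref{Wb} amount to
\begin{equation}
J_-(s,v)=-J_+(-v,-s)\;,\qquad J_0(v,v)=0\;.
\label{J}
\end{equation}
The substitution $\nu=\hbar\sn$ only regrades these series, and it turns each
coefficient in $\hbar,s,v$ into a polynomial functional of $\sn$. By
Lemma~\ref{lem:dense} we may assume that $\sn=\sum_i\delta_{E_i}$ is a counting
measure. Let $\Psi$ be its function from Lemma~\ref{lem:heat}.

We add the points $X_\mp=X\mp\frac a2$ with multiplicities $\pm1$. Up to a
constant sign, this multiplies $\Psi$ by
\[
\frac1a\prod_i\frac{X_--E_i}{X_+-E_i}\;
\frac{Z(\sn+\delta_{X_-}-\delta_{X_+})}{Z(\sn)}=:\frac1a+\cK(X,a)\;.
\]
Here $\cK$ is a power series in $a$ and $\hbar$ whose coefficients are rational
in $X$. The derivative with respect to $\nu$ in the direction
$\delta_{X_-}-\delta_{X_+}$ is $\int_{X_-}^{X_+}D_{X'}\,dX'$. Taylor's formula
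therefore gives $\cE(X,v)=e^{vX}(1+\hbar v\,\cK(X,\hbar v))$, and so
\[
J_*(s,v)=\hbar\oint_*e^{(s+v)X}\,\cK(X,\hbar v)\,dX\;.
\]
We have $\partial_{X_-}^2-\partial_{X_+}^2=-2\partial_X\partial_a$, and this
operator annihilates $\frac1a$. Lemma~\ref{lem:heat}, applied with and without
the two new points, yields
\[
\Psi\,\cK=e^{-\frac\hbar4\sum_i\partial_i^2}\,
e^{\frac\hbar2\partial_X\partial_a}\,(\Psi_0\,\cK_0)\;,\qquad
\cK_0:=\cK|_{\hbar=0}\;.
\]
Both sides have rational coefficients in $X$, so this holds on all three
circles. Under the integral, partial integration replaces $\partial_X$ by
$-(s+v)$, which shifts $a$ by $-\frac\hbar2(s+v)$. Hence
\begin{equation}
\Psi\,J_*(s,v)=\hbar\,e^{-\frac\hbar4\sum_i\partial_i^2}\Big(\Psi_0\oint_*
e^{(s+v)X}\,\cK_0\big(X,\tfrac\hbar2(v-s)\big)\,dX\Big)\;.
\label{Jheat}
\end{equation}
The initial value is known from $F_{0,2}$:
\[
\frac1a+\cK_0(X,a)=\frac1a\Big(1-\frac{a^2}{4X^2}\Big)^{-1/2}
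\prod_i\frac{X^2-(E_i+\frac a2)^2}{X^2-(E_i-\frac a2)^2}\;.
\]
It is \emph{even in $X$}. The substitution $X\mapsto-X$ in \eqref{Jheat} thus
gives the first equation in \eqref{J}. The second holds because
$\cK_0(X,0)=\sum_i\frac{2E_i}{E_i^2-X^2}$ is holomorphic on $\cU_0$.

For $P=f(Y)$ we can take $\tilde P=f'(-X)Y$, with
$\mu[\tilde P]=f'(-X)\sum_g\hbar^{2g}W_{g,1}(X)\,dX$. The only poles in $\cU_+$
are those of $\int\frac{d\nu(t)}{t-X}$. So \eqref{Wc} is a special case of
\eqref{Wa}.
\end{proof}

\section{Recursive Solution}\label{sec:rec}

Throughout, $I=\{u_1,\dots,u_n\}$ is a set of generic points in the interior of
$\cU_+$. We extract poles from the Ward identities as follows.

\begin{lemma}\label{lem:nopole}
Let $*\in\{-,0\}$. Let $\theta$ be a power series in $\lambda$ whose
coefficients are rational 1-forms without poles on $\partial\cU_*$. Let
$\eta=cz+\cO(\lambda)$, $c\neq0$, have coefficients holomorphic on $\cU_*$. If
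$\oint_*f(\eta)\,\theta=0$ for all polynomials $f$, then no coefficient of
$\theta$ has a pole in $\cU_*$.
\end{lemma}
\begin{proof}
The first coefficient $\theta_l$ with such a pole would satisfy
$\oint_*f(cz)\,\theta_l=0$ for all $f$. This is impossible for a rational form.
\end{proof}

\subsection{Solution for $\omega_{0,1}$ and $\omega_{0,2}$}

The following formulae are known \cite{GHW,SW,BHW}. They follow quickly from
Proposition~\ref{prop:ward}.

\begin{proposition}\label{prop:unstable}
One has $\omega_{0,1}=y\,dx$ and
$\displaystyle\omega_{0,2}(z,u)=\frac{dz\,du}{(z-u)^2}+\frac{dz\,du}{(z+u)^2}$.
\end{proposition}
\begin{proof}
At order $\hbar^0$ we have $\mu[P]=P(X,W_{0,1}(X))\,dX$. The function $y(z)$
satisfies the same equations \eqref{Wb} and \eqref{Wc} as $W_{0,1}(x(z))$.
Indeed $\oint_0f(x+y)\,dx=0$, and
\[
\oint_-f(y)\,dx=-\oint_-x\,df(y)=\sum_k\rho_k\,x'(\varepsilon_k)f'(-e_k)
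=\sum_k\nu_kf'(-e_k)\;.
\]
In $\phi=W_{0,1}(x(z))-y(z)=\cO(\lambda)$ the poles at $z=\varepsilon_k$ cancel
by \eqref{curve}. So the coefficients of $\phi$ are rational, vanish at
$\infty$, and have poles only in $\cU_-\cup\cU_0$. A first non-zero coefficient
$\phi_l$ would satisfy $\oint_-f'(z)\phi_l\,dz=0=\oint_0f'(2z)\phi_l\,dz$ for
all $f$, and would thus have no pole at all. Hence $\phi=0$.

Applying $D_U$ to the same two equations, and setting $U=x(u)$, gives
\[
\oint_-f'(y(z))\,\omega_{0,2}(z,u)=f''(-x(u))\,dx(u)\;,\qquad
\oint_0f'(x(z)+y(z))\,\omega_{0,2}(z,u)=0\;.
\]
The asserted expression satisfies both. By (R) and Lemma~\ref{lem:nopole}, the
coefficients of the difference are holomorphic 1-forms on the sphere, so they
vanish.
\end{proof}

\subsection{Recursive Solution for $\omega_{g,n}$}

For $(g,I)\neq(0,\emptyset)$ we define 1-forms $\varpi_k=\varpi_k^{(g)}(z;I)$ by
\begin{equation}
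[\hbar^{2g}]\,D_{U_1}\cdots D_{U_n}\cE(X,v)\,dX\,dU_1\cdots dU_n
\Big|_{X=x(z),\,U_j=x(u_j)}=:e^{vy(z)}\sum_{k\geq1}v^k\,\varpi_k\;.
\label{varpi}
\end{equation}
The sum is finite. The same operation turns $\mu[P]$ into
\begin{equation}
\mu_{g,I}[P]=\sum_{k\geq1}(\partial_Y^kP)(x(z),y(z))\,\varpi_k\;.
\label{mugI}
\end{equation}
From \eqref{E} we read off
\begin{equation}
\varpi_1=\omega_{g,n+1}(z,I)\;,\quad
2\varpi_2\,dx(z)=\check\omega_{g-1,n+2}(z,z,I)
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\uplus I_2=I}}
\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(z,I_2)\;.
\label{varpi12}
\end{equation}
In general, $\varpi_k/(dx(z)\prod_jdx(u_j))$ is a sum of products of one or more
\emph{blocks}
\[
\partial_{X_1}^{a_1}\cdots\partial_{X_m}^{a_m}
W_{h,m+|J|}(X_1,\dots,X_m,U_J)\big|_{X_1=\dots=X_m=x(z)}\;,\qquad J\subset I\;.
\]
For $J=\emptyset$ one has to read $\check W$ instead of $W$, and $W_{0,1}$
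occurs only with $a_1\geq2$. Each block has positive weight
$2h+2m-2+\sum_ia_i+|J|$, which is its order in $\hbar$ plus $|J|$. The weights
in a product add up to $2g+n$. Hence $2h+m+|J|\leq2g+n+1$, with equality only
for the single block forming $\varpi_1$. So \emph{for $k\geq2$, the form
$\varpi_k$ involves only $\omega_{g',n'}$ with $2g'+n'<2g+n+1$}.

\begin{proposition}\label{prop:rec}
For $2g+n\geq3$, the series $\omega_{g,n}$ is the Taylor series of a form
\begin{equation}
\frac{\mathcal{N}(z_1,\dots,z_n)\,dz_1\cdots dz_n}
{\big(\prod_iz_i\,\prod_{i,l}(z_i-\beta_l)\,\prod_{i<j}(z_i+z_j)\big)^M}\;,
\label{shape}
\end{equation}
where $\mathcal{N}$ is a polynomial with coefficients holomorphic in
$|\lambda|<\lambda_0$. For $2g+|I|\geq2$ one has
\begin{equation}
\omega_{g,|I|+1}(z,I)=-\sum_{p\in\{\beta_i,\,-u_j,\,0\}}\;\Res_{q\to p}\;
\sum_{k\geq2}\varpi^{(g)}_k(q;I)\,
\Big(\frac{\partial}{\partial\eta_p(q)}\Big)^{k-1}\frac{dz}{z-q}\;,
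\label{recursion}
\end{equation}
where $\eta_p=y$ for $p\neq0$, and $\eta_0=x+y$.
\end{proposition}
\begin{proof}
We prove both statements for $\omega=\omega_{g,|I|+1}(z,I)$ by induction on
$2g+|I|$. Note that $\prod_l(z-\beta_l)=x'(z)\prod_k(z+\varepsilon_k)^2$ is
holomorphic in $\lambda$. By the induction hypothesis and
Proposition~\ref{prop:unstable}, the $\varpi_k$ with $k\geq2$ are rational
forms. They are holomorphic in $|\lambda|<\lambda_0$ when $z$ lies on
$\partial\cU_-\cup\partial\cU_0$.

For $\lambda\neq0$ their poles in $\cU_-\cup\cU_0$ are among $\beta_i,-u_j,0$.
Only the points $-\varepsilon_l$, where $dx$ has a double pole, need an
argument. There $\xi=1/x$ is a local coordinate. A holomorphic form divided by
$dx$ is $\cO(\xi^2)$, and $\partial_x=-\xi^2\partial_\xi$ maps holomorphic
functions to $\cO(\xi^2)$. Moreover $\check\omega_{0,2}$ is holomorphic there,
because $\frac{dx_1dx_2}{(x_1-x_2)^2}=\frac{d\xi_1d\xi_2}{(\xi_1-\xi_2)^2}$. So
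every block is $\cO(\xi^2)$, which cancels the pole of $dx$.

Put $\theta_\eta=\sum_{k\geq2}(-d\frac{1}{d\eta})^{k-1}\varpi_k$. The rhs of
\eqref{Wc} is linear in $\nu$ and independent of $\hbar$, so it does not
contribute for $2g+|I|\geq2$. After partial integration in \eqref{mugI}, the
identities \eqref{Wc} and \eqref{Wb} become
\[
\oint_-f'(y)\,(\omega+\theta_y)=0\;,\qquad
\oint_0f'(x+y)\,(\omega+\theta_{x+y})=0\;.
\]
By Lemma~\ref{lem:nopole}, the coefficients of $\omega+\theta_y$ are
holomorphic on $\cU_-$, and those of $\omega+\theta_{x+y}$ on $\cU_0$. By (R),
the coefficients of $\omega$ have no poles outside these two discs. For
$z\in\cU_+$, Cauchy's formula thus gives
\[
\omega=-\oint_-\frac{dz}{z-q}\,\theta_y(q)-\oint_0\frac{dz}{z-q}\,\theta_{x+y}(q)\;.
\]
The rhs is holomorphic in $|\lambda|<\lambda_0$ by \eqref{small}, so the series
$\omega$ converges. Partial integration and the residue theorem give
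\eqref{recursion}.

By \eqref{recursion}, $\omega$ is rational in $z$, regular at $\infty$, and has
poles of bounded order at $\beta_i,-u_j,0$ only. For large $M$, its product with
the denominator in \eqref{shape} is therefore a polynomial of bounded degree in
$z$. As $\omega$ is symmetric, this product is a polynomial in all variables.
Its values are holomorphic in $\lambda$, and hence so are its coefficients.
\end{proof}

\subsection{The Involution Identity}

So far we have used \eqref{Wa} only for $P=f(Y)$. For general $P$ it can be
localised at a single point.

\begin{proposition}\label{prop:inv}
Let $0<|\lambda|<\lambda_0$ and $(g,I)\neq(0,\emptyset)$. For every polynomial
$P$ and every point $p\in S:=\{\beta_i,-u_j,-\varepsilon_k\}$ one has
\[
\Res_{z\to p}\mu_{g,I}[P]=-\Res_{z\to-p}\mu_{g,I}[\tilde P]\;.
\]
In particular, $\Res_{z\to\beta_i}\mu_{g,I}[P]=0$.
\end{proposition}
\begin{proof}
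By linearity we may take $P=X^mf(Y)$ and
$\tilde P=-\frac{(-Y)^{m+1}}{m+1}f'(-X)$. By
Propositions~\ref{prop:unstable} and \ref{prop:rec}, the poles of $\mu_{g,I}[P]$
in $\cU_-$ lie in $S$, and the poles of $\mu_{g,I}[\tilde P]$ in $\cU_+$ lie in
$\{u_j,\varepsilon_k\}$. Both sides of \eqref{Wa} converge at order $(g,I)$, so
\[
\sum_{p\in S}\Big(\Res_{z\to p}\mu_{g,I}[P]
+\Res_{z\to-p}\mu_{g,I}[\tilde P]\Big)=0\;.
\]
The term labelled $p$ depends only on the jet of $f$ at $y(p)=-x(-p)$, up to an
order which is independent of $f$. The points $y(p)$ are distinct by
\eqref{small}. By Hermite interpolation we can keep one jet and replace all
others by zero. So each term vanishes separately. The last assertion holds
because $\mu_{g,I}[\tilde P]$ has no pole at $-\beta_i$.
\end{proof}

\subsection{Solution of $\omega_{g,n}$ to Low Degree}

We recover the explicit formulae of \cite{BHW}. This subsection is not needed
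for Theorem~\ref{thm:main}. In the next proposition the sets $I_r$ are
non-empty.

\begin{proposition}\label{prop:planar}
Let $|I|\geq2$ and $h(q)=\frac{dz}{z+q}$. Then
$\mathcal{H}_z\omega_{0,|I|+1}(z,I)=\sum_{u\in I}d_uH_u$ with
\begin{align}
H_u&=-\sum_{s\geq1}\;\sum_{I_1\uplus\dots\uplus I_s=I\setminus u}
\frac1{s!}\,\frac{\partial^sh(u)}{\partial y(u)^s}
\prod_{r=1}^s\frac{\omega_{0,|I_r|+1}(u,I_r)}{dx(u)}
\label{H1}\\
&=\Res_{q\to u}\frac{h(q)-h(u)}{x(q)-x(u)}
\sum_{s\geq1}\;\sum_{I_1\uplus\dots\uplus I_s=I\setminus u}
\frac{\omega_{0,|I_1|+1}(-q,I_1)}{(y(q)-y(u))^s}
\prod_{r=2}^s\frac{\omega_{0,|I_r|+1}(u,I_r)}{dx(u)}\;.
\label{H2}
\end{align}
\end{proposition}
\begin{proof}
In genus zero,
$\varpi_k=\frac{dx}{k!}\sum_{I_1\uplus\dots\uplus I_k=I}
\prod_r\frac{\omega_{0,|I_r|+1}(z,I_r)}{dx}$. By induction, \eqref{recursion}
produces no pole at $0$. We apply Proposition~\ref{prop:inv} with $p=-u$ and
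$P=f(X)Y$, so that $\partial_Y\tilde P=f(-Y)$. The pole of
$\mu_{0,I}[\tilde P]$ at $u$ comes from the factor $\omega_{0,2}(z,u)$. With
$-y(u)=x(-u)$ we get
\[
\Res_{q\to-u}f(x(q))\,\omega_{0,|I|+1}(q,I)
=-d_u\sum_{s\geq1}\;\sum_{I_1\uplus\dots\uplus I_s=I\setminus u}
\frac1{s!}\,\frac{\partial^sf(x(-u))}{\partial y(u)^s}
\prod_{r=1}^s\frac{\omega_{0,|I_r|+1}(u,I_r)}{dx(u)}\;.
\]
Only a finite jet of $f$ enters, and $x$ is a local coordinate at $-u$. We may
therefore replace $f(x(q))$ by $\frac{dz}{z-q}$, which proves \eqref{H1}.

For \eqref{H2} take variables $\tau_j$ with $\tau_j^2=0$, and let
$A(z)=\sum_{\emptyset\neq J\subset I\setminus u}\tau_J\,
\omega_{0,|J|+1}(z,J)/dx(z)$, where $\tau_J=\prod_{u_j\in J}\tau_j$. Let
$q_*=u+\cO(\tau)$ solve $y(q_*)=y(u)+A(u)$. Then \eqref{H1} and \eqref{H2} are
the coefficients of $\tau_{I\setminus u}$ in
\[
-(h(q_*)-h(u))\qquad\text{and}\qquad
-\frac{h(q)-h(u)}{x(q)-x(u)}\,A(-q)\Big|_{q=q_*}\;,
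\]
respectively. It remains to show $A(-q_*)=x(q_*)-x(u)$.
Proposition~\ref{prop:unstable} implies $W_{0,1}(-W_{0,1}(X))=-X$, and by
Lemma~\ref{lem:dense} this holds for every measure. The algebra homomorphism
$\prod_{u_j\neq u}(1+\tau_j\,dU_j\,D_{U_j})$ carries this identity to the
function $\mathbf{W}$ given by $\mathbf{W}(x(z))=y(z)+A(z)$. As
$-\mathbf{W}(x(u))=x(-q_*)$, we obtain $y(-q_*)+A(-q_*)=-x(u)$, as required.
\end{proof}

Equation \eqref{H2} is the holomorphic part in \cite[Conj.~4.9]{BHW}. The form
\eqref{H1} was found in \cite{HW1}. For $|I|=2,3$ it gives the expressions for
$\mathcal{H}_z\omega_{0,3}$ and $\mathcal{H}_z\omega_{0,4}$ displayed in
\cite{BHW}.

For $(g,I)=(1,\emptyset)$ the forms with $k\geq2$ are
\[
\varpi_2=\frac{dz}{2x'}\Big(\frac1{4z^2}-\frac{x'''}{6x'}
+\frac{(x'')^2}{4(x')^2}\Big)\;,\qquad
\varpi_3=\frac1{24}\,d\Big(\frac{y'}{x'}\Big)\;.
\]
By \eqref{recursion}, $\omega_{1,1}$ has at $p$ the principal part of
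$d\big(\frac{\varpi_2}{d\eta_p}-\frac1{d\eta_p}d\frac{\varpi_3}{d\eta_p}\big)$.
Put $x_{l,i}=x^{(l+2)}(\beta_i)/x''(\beta_i)$ and
$y_{l,i}=y^{(l+1)}(\beta_i)/y'(\beta_i)$. Taylor expansion gives
\begin{align*}
\omega_{1,1}(z)&=-\frac{dz}{8x'(0)^2z^3}+\frac{x''(0)\,dz}{16x'(0)^3z^2}
+\sum_{i=1}^{2d}\frac{dz}{x''(\beta_i)y'(\beta_i)}
\Big\{-\frac1{8(z-\beta_i)^4}+\frac{x_{1,i}}{24(z-\beta_i)^3}\\
&\qquad+\frac1{(z-\beta_i)^2}\Big(
\frac{x_{2,i}-x_{1,i}^2-x_{1,i}y_{1,i}+y_{2,i}}{48}-\frac1{8\beta_i^2}\Big)\Big\}\;,
\end{align*}
in agreement with \cite[Prop.~4.10]{BHW}.

\section{Main Theorem}\label{sec:main}

We call $(\varepsilon_k,\rho_k)\in\mathbb{C}^{2d}$ \emph{admissible} if $x$ has
$2d$ simple ramification points $\beta_i$, and is finite and unramified at $0$
and at all $-\beta_i$. The admissible parameters form a Zariski open, hence
connected, set. It contains the values given by \eqref{curve} for
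$0<|\lambda|<\lambda_0$.

\begin{theorem}\label{thm:main}
The forms $\omega_{g,n}$ of the quartic Kontsevich model continue analytically
to all admissible parameters. They are symmetric and rational, and they are
given by Proposition~\ref{prop:unstable} and the recursion \eqref{recursion}.
For $2g+|I|\geq2$, the poles of $\omega_{g,|I|+1}(z,I)$ lie at
$z\in\{\beta_i,-u_j,0\}$. For all $g\geq0$, all $I$ and all $i$, they satisfy
the linear loop equation
\begin{equation}
\omega_{g,|I|+1}(z,I)+\omega_{g,|I|+1}(\sigma_i(z),I)=\cO(z-\beta_i)\,dz
\label{lin}
\end{equation}
and the quadratic loop equation
\begin{equation}
\omega_{g-1,|I|+2}(z,\sigma_i(z),I)
+\sum_{\substack{g_1+g_2=g\\ I_1\uplus I_2=I}}
\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\sigma_i(z),I_2)
=\cO((z-\beta_i)^2)\,(dz)^2\;.
\label{quad}
\end{equation}
For $2g+|I|\geq2$, their polar part is given by \eqref{BTR}.
\end{theorem}
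\begin{proof}
Let first $0<|\lambda|<\lambda_0$. Symmetry holds by definition, and
Proposition~\ref{prop:rec} gives rationality, the poles and the recursion. The
loop equations for $(g,I)=(0,\emptyset)$ are trivial, so we exclude this case.

Choose a local coordinate $\zeta$ with $x=x(\beta_i)+\zeta^2$. Then $\sigma_i$
is $\zeta\mapsto-\zeta$. Write $\mathcal{S}\theta=\theta+\sigma_i^*\theta$. If a
meromorphic 1-form satisfies $\Res_{z\to\beta_i}x^m\theta=0$ for all $m\geq0$,
then it has no term $\zeta^{-2m-1}d\zeta$, so that
$\mathcal{S}\theta=\cO(\zeta)\,d\zeta$. Proposition~\ref{prop:inv} with $P=X^mY$
therefore gives \eqref{lin}.

For $P=X^mY^2$, equation \eqref{varpi12} gives $\mu_{g,I}[P]=x^m\,\mathsf{q}/dx$
with
\[
\mathsf{q}(z)=\check\omega_{g-1,|I|+2}(z,z,I)
+\sum_{\substack{g_1+g_2=g\\ I_1\uplus I_2=I}}
\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(z,I_2)\;.
\]
Hence $\mathcal{S}\mathsf{q}=\cO(\zeta^2)(d\zeta)^2$. Let $Q$ be the lhs of
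\eqref{quad}. Then
\begin{equation}
\mathcal{S}\mathsf{q}+2Q=\Theta(z,z)
+\sum_{\substack{g_1+g_2=g\\ I_1\uplus I_2=I}}
\mathcal{S}\omega_{g_1,|I_1|+1}(z,I_1)\;\mathcal{S}\omega_{g_2,|I_2|+1}(z,I_2)\;,
\label{polarise}
\end{equation}
where
\[
\Theta(z_1,z_2)=\mathcal{S}_{z_1}\mathcal{S}_{z_2}\,\omega_{g-1,|I|+2}(z_1,z_2,I)
-\delta_{g,1}\delta_{|I|,0}\,\frac{2\,dx(z_1)\,dx(z_2)}{(x(z_1)-x(z_2))^2}\;.
\]
We claim that $\Theta=\cO(\zeta_1\zeta_2)\,d\zeta_1d\zeta_2$. If
$(g,I)\neq(1,\emptyset)$, then by \eqref{shape} the form $\omega_{g-1,|I|+2}$
has a Laurent expansion in $\zeta_1,\zeta_2$, and the claim is \eqref{lin} in
each variable. Otherwise, $\omega_{0,2}$ is
$\frac{d\zeta_1d\zeta_2}{(\zeta_1-\zeta_2)^2}$ plus a holomorphic form, and
$\mathcal{S}_{z_1}\mathcal{S}_{z_2}$ maps the first summand exactly to the
subtracted term. This proves the claim. The rhs of \eqref{polarise} is thus
$\cO(\zeta^2)(d\zeta)^2$, and \eqref{quad} follows.

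The passage to \eqref{BTR} is the standard one \cite{BEO,BS}. Let
$\omega=\omega_{g,|I|+1}(z,I)$, and let $Q'$ be $Q$ without the two terms
containing $\omega_{0,1}$. The form
$\gamma=\omega_{0,1}-\sigma_i^*\omega_{0,1}$ has exactly a double zero, because
$dy(\beta_i)\neq0$. From $Q=\omega_{0,1}\,\mathcal{S}\omega-\gamma\,\omega+Q'$
we see that $\omega-Q'/\gamma$ is holomorphic at $\beta_i$. The principal part
of $\omega$ is therefore $\Res_{q\to\beta_i}\frac{dz}{z-q}\,(Q'/\gamma)(q)$. As
$Q'/\gamma$ is odd under $\sigma_i$, we may antisymmetrise the kernel, which
gives \eqref{BTR}.

Finally, if the lower forms have the shape \eqref{shape}, then the rhs of
\eqref{recursion} depends holomorphically on the admissible parameters. The
shape \eqref{shape}, the symmetry and the loop equations are analytic identities
in these parameters. The bound $\lambda_0$ can be chosen locally uniformly in
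$(e_k,r_k/N)$, so we have proved these identities on an open subset of
$\mathbb{R}^{2d}$. By induction and the identity theorem they hold for all
admissible parameters.
\end{proof}

\section{Conclusion and Outlook}

The blobbed topological recursion of the quartic Kontsevich model comes from
the evenness of the Gau\ss{}ian kernel $\cK_0$. The heat flow turns this parity
into the exchange $(X,Y)\mapsto(-Y,-X)$. Each $\omega_{g,n}$ with $2g+n\geq3$ is
regular near the eigenvalues because it is a sum of ribbon graphs, and the
exchange transports this regularity to the ramification points. The pole at the
fixed point $z=0$ is determined by the regularity of $\cK_0(X,0)$ at $X=0$.

The expansion in $1/N$ is formal throughout. We have not compared
\eqref{recursion} with the family of \cite{HLW}, nor with the kernel formula of
\cite{HW2} for the holomorphic part in genus one. For the former,
Proposition~\ref{prop:rec} offers a criterion: a family with the same initial
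data, the same set of poles and the same principal parts as in
\eqref{recursion} is the family of the matrix model.

\appendix
\section{Comparison with the Dyson--Schwinger Equations}\label{app}

Conjecture~5.1 of \cite{BHW} is phrased for the output of a recursive system of
residue formulae \cite[Cor.~4.7, Props.~E.2 and E.4]{BHW}. We check that this
output is the family of Definition~\ref{def:omega}.

The system involves $\Omega^{(g)}_n=\lambda^{2g-2+n}\omega_{g,n}/\prod_idx(z_i)$
and two auxiliary families $\mathcal{T}^{(g)}(I\|z,w|)$ and
$\mathcal{T}^{(g)}(I\|z|w|)$. It is obtained in \cite{BHW} by rewriting the
complexified Dyson--Schwinger equations under two hypotheses:
\begin{enumerate}
\item[(i)] $\mathcal{T}^{(g)}(I\|z,w|)$ is regular at the $d$ zeros $z\neq-w$ of
$x(w)+y(z)$, and $\mathcal{T}^{(g)}(I\|z|w|)$ is regular at $d$ zeros
$z=\alpha_k$ of $x(z)+y(z)$, one from each pair $\pm\alpha_k$;
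\item[(ii)] for $2g+|I|\geq2$, the form $\omega_{g,|I|+1}(z,I)$ is rational with
poles only at $\beta_i,-u_j,0$.
\end{enumerate}
A recursive system has only one solution. So it suffices to extend our forms to
a solution of the Dyson--Schwinger equations which satisfies (i) and (ii).
Property (ii) is Proposition~\ref{prop:rec}.

In the ribbon graph expansions of the cumulants
$\langle\Phi_{pq}\Phi_{qp}\rangle$ and $\langle\Phi_{pp}\Phi_{qq}\rangle$,
replace the labels $E_p,E_q$ of the two external faces by variables $X,X'$. This
gives two series whose coefficients are holomorphic for $X,X'\in\cU_+$. Define
the $\mathcal{T}$'s by applying $\prod_j\lambda D_{U_j}$ to them. On such a
series, $\partial_{E_p}$ acts as $\partial_X-\hbar D_X$. The Dyson--Schwinger
equations at finite $N$ \cite[Examples 2.1 and 2.2]{BHW}, and the definition of
$\Omega_q$ in terms of the two cumulants, thus say that the complexified
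equations for $I=\emptyset$ hold whenever
$\nu=\hbar(\delta_X+\delta_{X'}+\sn)$ with a counting measure $\sn$. By
Lemma~\ref{lem:dense} they hold for all $\nu$. Applying the $D_{U_j}$ gives the
equations for general $I$.

The zeros in (i) are of the form $e_k+\cO(\lambda)$, so they can be substituted
into the series $\mathcal{T}$. This is the use made of (i): the substitution
gives $d$ linear equations for the values of $\mathcal{T}$ at $z=\varepsilon_k$,
whose solution by Lagrange interpolation is the residue formula for
$\mathcal{T}$. Inductively, each $\mathcal{T}$ is therefore the Taylor series of
the rational function given by that formula. The two definitions of
$\omega_{g,n}$ thus agree for small $\lambda$, and by analytic continuation
wherever the residue system is defined.

\end{document}
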